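\documentclass[a4paper,12pt]{amsart}

\def\oM{{\overline{\mathcal{M}}}}
\def\C{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\d{\partial}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\str}{str}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{From the Hopf trace formula to Getzler relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Losev and Shadrin showed that the sum over trivalent graphs in a cyclic Hodge dGBV algebra with the $1/12$-axiom solves the WDVV and Getzler equations. We give a short proof that uses only linear algebra. Getzler's equation turns out to say that one explicit chain map has the same supertrace on a complex and on its cohomology.
\end{abstract}

\maketitle

\section{Pre-introduction}

Barannikov and Kontsevich~\cite{bk} attached a solution $F_0$ of the WDVV equation to a dGBV algebra with the Hodge property. Losev and Shadrin~\cite{ls} wrote $F_0$ as a sum over trivalent trees and considered the analogous sum $F_1$ over graphs with one loop. Their main theorem says that, under one more axiom, $F_0$ and $F_1$ satisfy Getzler's elliptic equation~\cite{g}.

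We prove this theorem from the axioms, in all degrees at once. One of the seven terms of Getzler's equation is the supertrace of the square of an operator $C'$, the derivative of an operator of quantum multiplication. We show that $C'$ is induced on cohomology by a chain map $M$ with four summands. The supertrace of $M^2$ takes two lines to compute, and the result is the sum of the other six terms.

\section{Introduction}

\subsection{Earlier proofs}

The proof in~\cite{ls} starts with the constant term of the equation. Each of the seven strata is expanded in graphs, and the projectors to cohomology are removed from the edges one at a time. This is written out for one stratum. The passage to higher degrees is then described by analogy with genus zero.

Two later proofs give much more, namely all tautological equations, in all genera and with descendants. Losev, Shadrin, and Shneiberg~\cite{lss} use a calculus of graphs weighted by intersection numbers on $\oM_{g,n}$. The simplest earlier proof known to us is Shadrin's~\cite{s}; see also~\cite{dsv}. It identifies the potential with a Givental transform of a topological field theory, and it rests on the theorem that the Givental action preserves tautological equations~\cite{fsz}. To arrive at Getzler's equation, both proofs also need Getzler's theorem that his relation holds in $H^4(\oM_{1,4})$.

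The proof below uses no moduli spaces, descendants, or group action, and graphs appear only in the definition of $F_0$ and $F_1$. It depends on no result of the papers cited. It covers the two theorems of~\cite{ls}, but not the extensions to higher genus in~\cite{lss,s}.

\subsection{What is borrowed}

The Maurer-Cartan element $\gamma$, the differential $D$, and the proof of WDVV through the cohomology of $D$ are due to Barannikov and Kontsevich~\cite{bk}; see also~\cite{m}. Our operators $b\mapsto\hat b$, $P$, and $\pi$ are $O_l$, $O_c$, and $O_0$ of~\cite{ls}. The operator $\nabla$ is a chain-level version of Losev's Hodge connection~\cite{l}. The operator $M$ agrees with the ternary operation $\theta_3$ of Khoroshkin, Markarian, and Shadrin~\cite{kms}, and the forms $\ell_1,\ell_2$ were suggested by the Givental graph sums of~\cite{s,kms}. What we believe to be new is the deduction of Getzler's equation from the Hopf trace formula in Section~\ref{proof2}.

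\section{Construction}

\subsection{Cyclic Hodge dGBV algebra}

We recall the setting of~\cite{ls}. All commutators are graded, and $\tilde u$ is the parity of $u$. Let $H$ be a finite-dimensional\footnote{This is implicit in~\cite{ls}, where the identity operator is treated as an element of $H^{\otimes2}$.} supercommutative associative $\C$-algebra with odd operators $Q$, $G_-$ and an even functional $\int$. The axioms are as follows.

\begin{enumerate}
\item $Q^2=G_-^2=[Q,G_-]=0$.
\item $H=H_0\oplus H_4$. Both operators vanish on $H_0$, and $H_4$ has a basis made of quadruples $f,Qf,G_-f,QG_-f$. Let $G_+$ send $Qf$ to $f$ and $QG_-f$ to $G_-f$, and let it vanish on $f$, $G_-f$, and $H_0$.
\item $Q$ is a derivation.
\item $G_-$ satisfies the $7$-term relation
\begin{align*}
G_-(uvw)={}&G_-(uv)w+(-1)^{\tilde v(\tilde u+1)}vG_-(uw)+(-1)^{\tilde u}uG_-(vw)\\
&-G_-(u)vw-(-1)^{\tilde u}uG_-(v)w-(-1)^{\tilde u+\tilde v}uvG_-(w).
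\end{align*}
\item The form $(u,v)=\int uv$ is non-degenerate, and
\[
(Q(u),v)=(-1)^{\tilde u+1}(u,Q(v)),\quad (G_\pm(u),v)=(-1)^{\tilde u}(u,G_\pm(v)).
\]
\end{enumerate}

The vector dual to $\int$ is a unit of $H$, and axioms (3) and (4) give $Q(1)=G_-(1)=0$. We have $G_+^2=[G_-,G_+]=0$ and $[Q,G_+]=\Id-\Pi_0$, where $\Pi_0$ is the projector onto $H_0$ along $H_4$. So $\Pi_0$ is self-adjoint, and the scalar product is non-degenerate on $H_0$. The even operator $K=G_-G_+$ is self-adjoint too, and
\begin{equation}\label{K}
K^2=KG_-=G_-K=0,\qquad K(H_0)=0,\qquad [Q,K]=-G_-.
\end{equation}

\subsection{Variables}

Choose a homogeneous basis $e_1,\dots,e_n$ of $H_0$ and variables $T_1,\dots,T_n$ of the same parities. Put $E=\sum e_iT_i$.

To avoid signs we use auxiliary odd constants (the ``even rules'' of~\cite{dm}). Let $\Lambda$ be the Grassmann algebra on countably many generators, and put
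\[
R=\C[[T_1,\dots,T_n]]\otimes\Lambda,\qquad \cH=H\otimes R,\qquad V=H_0\otimes R.
\]
All structures are extended $R$-linearly. It is enough to check a multilinear identity on even arguments, because an odd argument can be multiplied by an unused generator of $\Lambda$.

We call the elements of $H_0\otimes\Lambda$ \emph{constant}. For even constant $b$, let $\d_b$ be the derivative along $b$. It is an even derivation, and $\d_bE=b$. By $d^kF$ we denote the $R$-multilinear form on $V$ that equals $\d_{b_1}\cdots\d_{b_k}F$ on even constant vectors.

\subsection{Some notations}

A vector $u\in\cH$ also stands for the operator of multiplication by $u$. For an operator $A$ on $\cH$, we write $A(u)$ for its value on $u$ and $Au$ for the composition. The argument of the supertrace $\str$ is always an operator, and $\chi(u)$ is the supertrace of multiplication by $u$.

For even $u,v$ put $\Phi_A(u,v)=A(uv)-A(u)v-uA(v)$. We read the $7$-term relation in two ways. It says that $[G_-,u]-G_-(u)$ is a derivation, and it says that
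\begin{equation}\label{bv}
[[G_-,u],v]=\Phi_{G_-}(u,v)\quad\text{as operators.}
\end{equation}

\subsection{Potential}

Take a connected trivalent graph with leaves. Put $E$ on the leaves, the bivector of $K$ on the edges, and the form $\int uvw$ at the vertices. Contract these tensors, so that a closed loop gives a supertrace, and divide by the number of automorphisms of the graph. The series $F_0$ is the sum of the results over trees, and $F_1$ is the sum over graphs with one loop.

\section{WDVV equation}

Define a supercommutative product on $V$ by $(a*b,c)=d^3F_0(a,b,c)$. The WDVV equation is the associativity of this product.

\begin{theorem}[\cite{bk,ls}]\label{T1}
The series $F_0$ satisfies the WDVV equation.
\end{theorem}

The proof is in Section~\ref{proof1}.

\section{Getzler relation}

\subsection{Differential equation}

Getzler's equation is the differential equation attached to the relation
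\begin{equation}\label{grel}
12\Delta_{2,2}-4\Delta_{2,3}-2\Delta_{2,4}+6\Delta_{3,4}+\Delta_{0,3}+\Delta_{0,4}-2\Delta_b=0
\end{equation}
among strata of $\oM_{1,4}$. A component of genus $g$ gives a derivative of $F_g$, and a node gives a contraction with the scalar product. The equation is multilinear and graded symmetric in the four vectors at the marked points. By polarization, we may take all four equal to one even constant vector $a$.

Let a prime denote $\d_a$. Let $C$ be the operator $b\mapsto a*b$ on $V$, and let $\theta(b)$ be the supertrace of $c\mapsto b*c$ on $V$. Thus $\theta'(b)=\theta(b)'-\theta(b')$. We write the values of operators on $V$ without parentheses. The seven terms are
\begin{align*}
\Delta_{2,2}&=3\,d^2F_1(Ca,Ca), & \Delta_{0,3}&=\tfrac42\,\theta'(C'a),\\
\Delta_{2,3}&=12\,d^2F_1(a,C^2a), & \Delta_{0,4}&=\tfrac12\,\theta(C''a),\\
\Delta_{2,4}&=6\,dF_1(C'Ca), & \Delta_b&=\tfrac32\str_V(C'C'),\\
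\Delta_{3,4}&=4\,dF_1(CC'a).
\end{align*}
Each coefficient is the number of labelings of the marked points divided by the number of automorphisms of the dual graph. After division by $6$, Equation~\eqref{grel} becomes
\begin{equation}\label{geq}
X+Y=\tfrac12\str_V(C'C'),
\end{equation}
where
\begin{align*}
X&=6\,d^2F_1(Ca,Ca)-8\,d^2F_1(a,C^2a)+2\,dF_1(2CC'a-C'Ca),\\
Y&=\tfrac13\,\theta'(C'a)+\tfrac1{12}\,\theta(C''a).
\end{align*}
In coordinates, this is twice Equation~(6.1) of~\cite{dz}.

\subsection{The $1/12$-axiom}

\begin{theorem}[\cite{ls}]\label{T2}
Suppose that, for all $u\in H$,
\begin{equation}\label{12}
\str(G_-u)=\tfrac1{12}\,\chi(G_-(u)).
\end{equation}
Then $F_0$ and $F_1$ satisfy Getzler's equation~\eqref{geq}.
\end{theorem}

The proof is in Section~\ref{proof2}.

\section{Strategy of proofs}

We identify $(V,*)$ with the cohomology algebra of a differential $D$ on $\cH$. This gives Theorem~\ref{T1}. We then lift $\d_a$ to a chain map, and $dF_1$ and $d^2F_1$ to cocycles; only the cocycles need the $1/12$-axiom. After that, each term of~\eqref{geq} can be evaluated on any representatives we like. We choose $x^k$ for the $k$-th power of $a$, where $x$ represents $a$. No projector or homotopy enters the computation.

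\section{Proof of Theorem 1}\label{proof1}

\subsection{Vector $\gamma$}

Let $\gamma$ be the sum over rooted trivalent trees, that is, the solution of
\begin{equation}\label{gamma}
\gamma=E+\tfrac12K(\gamma^2)
\end{equation}
with no constant term. It is even, and $G_-(\gamma)=0$. Put
\[
P=(\Id-K\gamma)^{-1}K=K+K\gamma K+K\gamma K\gamma K+\cdots,
\]
and for $b\in V$ put $\hat b=(\Id-K\gamma)^{-1}(b)=b+P(\gamma b)$. The operator $P$ is even and self-adjoint. From~\eqref{K} we get
\begin{equation}\label{P}
P^2=PG_-=G_-P=0,\quad P(\hat b)=G_-(\hat b)=0,\quad (\hat b,\hat c)=(b,c).
\end{equation}
Differentiating~\eqref{gamma} and $(\Id-K\gamma)^{-1}$ along an even constant $a$, we get
\begin{equation}\label{der}
\d_a\gamma=\hat a,\qquad \d_aP=P\hat aP,\qquad \d_a\hat b=\widehat{\d_ab}+P(\hat a\hat b).
\end{equation}

A tree with a marked leaf is an unordered pair of rooted trees, so $\d_cF_0=\frac12\int c\gamma^2$. Two more derivatives give
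\begin{equation}\label{F0}
d^3F_0(a,b,c)=\int c\,\bigl(\hat a\hat b+\gamma P(\hat a\hat b)\bigr)=\int\hat a\hat b\hat c.
\end{equation}
A graph with one loop is a $k$-gon with a rooted tree at each corner, so $F_1=\sum_{k\geq1}\frac1{2k}\str\bigl((K\gamma)^k\bigr)$. With the notation $\tau(u)=\str(Pu)$, this gives
\begin{equation}\label{F1}
2\,dF_1(b)=\tau(\hat b),\qquad 2\,d^2F_1(b,c)=\str(P\hat bP\hat c)+\tau(P(\hat b\hat c)).
\end{equation}

\subsection{The differential}

Put $D=Q+[G_-,\gamma]$. It is an odd derivation, because $G_-(\gamma)=0$. Axiom (5) and $Q(1)=G_-(1)=G_-(\gamma)=0$ give $\int D(u)=0$ for all $u$.

\begin{lemma}\label{LD}
We have $D^2=0$, $D(\hat b)=0$, and $[D,P]=-G_-$.
\end{lemma}

\begin{proof}
Put $m=Q(\gamma)+\frac12G_-(\gamma^2)$. Applying $Q$ to~\eqref{gamma}, we find $m=K(\gamma Q(\gamma))$. The $7$-term relation gives $3\gamma G_-(\gamma^2)=G_-(\gamma^3)$, and $K$ kills this vector. So $m=K(\gamma m)$, which forces $m=0$. Therefore $D(\hat b)=\d_bm=0$ and, by~\eqref{bv},
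\[
D^2=-[G_-,[Q,\gamma]]-\tfrac12[G_-,[[G_-,\gamma],\gamma]]=-[G_-,m]=0.
\]
Also $[D,\gamma]=\frac12[[G_-,\gamma],\gamma]$, again by $m=0$ and~\eqref{bv}. Since $(\Id-K\gamma)\circ P=K=P\circ(\Id-\gamma K)$, we have
\begin{align*}
(\Id-K\gamma)\circ[D,P]\circ(\Id-\gamma K)&=[D,K]+K[D,\gamma]K\\
&=-G_-+G_-\gamma K+K\gamma G_--K\gamma G_-\gamma K\\
&=-(\Id-K\gamma)\circ G_-\circ(\Id-\gamma K).
\end{align*}
The outer factors are invertible, so $[D,P]=-G_-$.
\end{proof}

\subsection{Cohomology}

The second part of the next lemma is the Hopf trace formula.

\begin{lemma}\label{LH}
The map $b\mapsto\hat b$ identifies $(V,*)$ with the cohomology algebra of $(\cH,D)$. An even $R$-linear operator that commutes with $D$ has the same supertrace on $\cH$ and on $V$.
\end{lemma}

\begin{proof}
Define $p\colon\cH\to V$ by $(p(u),b)=(u,\hat b)$. Then $p(\hat b)=b$ by~\eqref{P}, and $pD=0$ because $\int D(u)\hat b=\int D(u\hat b)=0$. So $\pi\colon u\mapsto\widehat{p(u)}$ is a projector with $\pi D=D\pi=0$. It equals $\Pi_0$ at $T=0$. The operator $U=\pi+[D,G_+]$ commutes with $D$ and equals $\Id$ at $T=0$. Hence it is invertible, and
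\[
\Id-\pi=[D,h],\qquad h=(\Id-\pi)G_+U^{-1}.
\]
Thus $p$ and $b\mapsto\hat b$ induce mutually inverse maps between the cohomology and $V$. By~\eqref{F0}, $a*b=p(\hat a\hat b)$, so the products agree. Finally, if $A$ commutes with $D$, then $\str(A)-\str(A\pi)=\str[D,Ah]=0$.
\end{proof}

The product in $\cH$ is associative, so Theorem~\ref{T1} follows.

\section{Proof of Theorem 2}\label{proof2}

Fix an even constant vector $a$, and put
\[
x=\hat a,\qquad y=P(x^2),\qquad z=P(x^3).
\]
Then $D(x)=P(x)=0$, $x'=y$, and $P'=PxP$.

\subsection{The derivative}

\begin{lemma}\label{LN}
The operator $\nabla=\d_a+[x,P]$ commutes with $D$ and induces $\d_a$ on $V$.
\end{lemma}

\begin{proof}
We have $[\d_a,D]=[G_-,x]$ and, by Lemma~\ref{LD}, $[[x,P],D]=[x,G_-]$. These add up to zero. By~\eqref{P} and~\eqref{der}, $\nabla(\hat b)=\widehat{\d_ab}$.
\end{proof}

Multiplication by $x$ induces $C$. Therefore $C'$ is induced by the $R$-linear chain map
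\begin{equation}\label{M}
M=[\nabla,x]=y-(Px^2-2xPx+x^2P).
\end{equation}

\subsection{Two cocycles}

Define a linear form and a symmetric bilinear form on $\cH$ by their values on even vectors:
\begin{align*}
\ell_1(u)&=\tau(u)-\tfrac1{12}\chi(P(u)),\\
\ell_2(u,v)&=\str(PuPv)+\tau(\Phi_P(u,v))+\tfrac1{12}\chi(P(u)P(v)).
\end{align*}

\begin{lemma}\label{LC}
Assume~\eqref{12}. If even $D$-closed vectors $u,v$ represent $b,c\in V$, then $2\,dF_1(b)=\ell_1(u)$ and $2\,d^2F_1(b,c)=\ell_2(u,v)$.
\end{lemma}

\begin{proof}
For $u=\hat b$ and $v=\hat c$ this is~\eqref{F1}. It remains to show that $\ell_1$ and $\ell_2$ descend to cohomology.

Let $\epsilon$ be an unused generator of $\Lambda$, and put $\delta=\epsilon G_-$. The operator $g=\Id+\epsilon D$ is an automorphism of the algebra $\cH$, and $g^{-1}Pg=P+\delta$ by Lemma~\ref{LD}. Our forms are built from $P$, the product, and the supertrace. So applying $g$ to their arguments has the same effect as replacing $P$ by $P+\delta$ everywhere, including in $\tau$.

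Let $u$ now be any even vector. Under this replacement $\ell_1(u)$ changes by $\str(\delta u)-\frac1{12}\chi(\delta(u))$, which is zero by~\eqref{12}. The change of $\ell_2(u,u)$ is
\[
2\str(Pu\delta u)+\tau(\Phi_\delta(u,u))+\str(\delta\circ\Phi_P(u,u))+\tfrac16\chi(\delta(u)P(u)).
\]
The first two terms cancel, because $\Phi_\delta(u,u)=\delta u^2-2u\delta u+u^2\delta$ by~\eqref{bv} and $P\delta=\delta P=0$. By~\eqref{12}, the third term equals $-\frac16\chi(\delta(uP(u)))$. So the last two terms add up to $-\frac16\chi(\Phi_\delta(u,P(u)))$. By~\eqref{bv} this is the supertrace of a commutator, hence zero.

Thus $\ell_1$ and, by polarization, $\ell_2$ are invariant under $g$. The coefficient of $\epsilon$ gives $\ell_1(D(w))=0$ and $\ell_2(D(w),v)=0$ for all $w$ and all closed $v$.
\end{proof}

\subsection{The computation}

The vectors $x^2$ and $x^3$ represent $Ca$ and $C^2a$. By~\eqref{M}, the vectors $C'a$ and $2CC'a-C'Ca$ are represented by
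\[
s=M(x)=3xy-z,\qquad r=2xs-M(x^2)=6x^2y-4xz+P(x^4).
\]
Put $B=3\str(Px^2Px^2)-4\str(PxPx^3)$. We evaluate the three parts of~\eqref{geq}.

\smallskip
\emph{The term $X$.} By Lemma~\ref{LC}, $X=3\ell_2(x^2,x^2)-4\ell_2(x,x^3)+\ell_1(r)$. The terms with $\tau$ cancel, since
\[
3\Phi_P(x^2,x^2)-4\Phi_P(x,x^3)=3\bigl(P(x^4)-2x^2y\bigr)-4\bigl(P(x^4)-xz\bigr)=-r.
\]
What remains is
\begin{equation}\label{X}
X=B+\tfrac14\chi(y^2)-\tfrac1{12}\chi(P(r)).
\end{equation}

\smallskip
\emph{The term $Y$.} By Lemmas~\ref{LH} and~\ref{LN}, $\theta(C'a)=\chi(s)$ and $\theta(C''a)=\chi(\nabla(s))$. So $\theta'(C'a)=\chi(s'-\nabla(s))$, and
\[
12Y=\chi\bigl(4s'-3\nabla(s)\bigr)=\chi\bigl(s'-3xP(s)+3P(xs)\bigr).
\]
From $y'=3P(xy)$, $z'=P(xz)+3P(x^2y)$, and $P^2=0$ we get
\begin{align*}
s'&=3y^2+9xP(xy)-3P(x^2y)-P(xz),\\
-3xP(s)+3P(xs)&=-9xP(xy)+9P(x^2y)-3P(xz).
\end{align*}
The sum of these two lines is $3y^2+P(r)$. Hence
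\begin{equation}\label{Y}
Y=\tfrac14\chi(y^2)+\tfrac1{12}\chi(P(r)).
\end{equation}

\smallskip
\emph{The right hand side.} Write $M=y-N$, where $N=Px^2-2xPx+x^2P$. Since $y$ commutes with $x$, we have $\str(yN)=0$. Since $P^2=0$, we have $\str(N^2)=6\str(Px^2Px^2)-8\str(PxPx^3)=2B$. The Hopf trace formula now gives
\[
\tfrac12\str_V(C'C')=\tfrac12\str(M^2)=B+\tfrac12\chi(y^2).
\]
This is the sum of~\eqref{X} and~\eqref{Y}, which proves Theorem~\ref{T2}. \qed

\end{document}
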